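\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sq}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Imi}{\operatorname{Im}_{\iota}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{On the sharp steplength range of deterministic and variance-reduced projected reflected gradient schemes for monotone variational inequality problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projected reflected gradient scheme solves a monotone $L$-Lipschitz variational inequality problem with one projection and one evaluation of the map per step. Cui and Shanbhag proved that its variance-reduced counterpart ({\bf v-SPRG}) converges almost surely (a.s.) under a weak-sharpness condition, for steplengths of at most $1/(8L)$. The best range available for constrained problems, with or without noise, is $\gamma<(\sqrt2-1)/L$, while a planar rotation rules out $\gamma\ge 1/(\sqrt3L)$. We close this gap. For every closed convex set, every monotone $L$-Lipschitz map for which a solution exists, and every $\gamma<1/(\sqrt3L)$, we show that (i) the iterates of ({\bf v-SPRG}) converge a.s.\ to a solution, and (ii) the expected gap function of the averaged iterates is $\Oh(1/K)$. The noise may be state-dependent and does not restrict the steplength. Neither weak sharpness nor compactness is required. The result is new in the deterministic case as well, where the sharp constant for the projected scheme was an open question. The proof uses a quadratic inequality obtained by evaluating the map at auxiliary points that the scheme never visits. When the projection is replaced by the resolvent of a maximal monotone operator, we prove convergence for $\gamma<1/(2L)$, which is also sharp.
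\end{abstract}

\section{Introduction}
Let $X\subseteq\R^n$ be closed and convex and let $F:\R^n\to\R^n$. The variational inequality problem asks for an $x^*\in X$ with
\begin{equation}\tag{VI$(X,F)$}
F(x^*)^T(x-x^*)\ge0\qquad\forall x\in X.
\end{equation}
In the stochastic version, $F(x)=\E[F(x,\omega)]$ and only samples $F(x,\omega)$ are available. Convex programs, saddle-point problems and many equilibrium models take this form \cite{FP}. We determine exactly which constant steplengths guarantee convergence for one of the simplest schemes for this problem.

\subsection{Projected reflected gradient schemes}
For monotone $L$-Lipschitz maps, the extragradient scheme \cite{Kor} uses two projections and two evaluations of $F$ per step. Malitsky \cite{Mal} showed that one of each is enough: the scheme
\begin{equation}\tag{PRG}
x_{k+1}:=\Pi_X\big(x_k-\gamma F(2x_k-x_{k-1})\big)
\end{equation}
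converges if $\gamma L<\sqrt2-1\approx0.414$. Cevher and V\~u \cite{CV} extended this to resolvents of maximal monotone operators, and Cai and Zheng \cite{CZ} derived a last-iterate rate for (PRG).

In the other direction, (PRG) fails on a planar rotation once $\gamma L\ge1/\sqrt3\approx0.577$. Shehu \cite{Sh1} proves that $1/\sqrt3$ is the exact threshold for affine maps without constraints, obtains a conditional result for nonlinear maps without constraints, and records the projected case as open. (Without constraints, (PRG) is Popov's scheme \cite{Pop}, which has a literature of its own; our claims of novelty concern the constrained problem.) For general resolvents, an example in \cite{Sh2} rules out $\gamma L\ge1/2$.

\subsection{Stochastic variational inequality problems}
Cui and Shanbhag \cite{CS} introduced the variable sample-size scheme
\begin{equation}\tag{\bf v-SPRG}
x_{k+1}:=\Pi_X\Big(x_k-\frac{\gamma}{N_k}\sum_{j=1}^{N_k}F(y_k,\omega_{j,k})\Big),\qquad y_k:=2x_k-x_{k-1},
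\end{equation}
where $\sum_k1/N_k<\infty$ and a sample at $y$ has variance at most $\nu_1^2\|y\|^2+\nu_2^2$. Their Theorem~1 gives a.s.\ convergence when the solution set is compact and weakly sharp and $\gamma\le1/(8\tilde L)$, where $\tilde L^2=L^2+10\nu_1^2/N_0$. Their Theorem~2 gives a rate of $\Oh(1/K)$ for the gap function when $X$ is compact. Nguyen and V\~u \cite{NV} then removed weak sharpness and reached Malitsky's range, assuming that the conditional variances are summable along the trajectory. Table~\ref{tab} compares these results with ours.

\begin{table}[htb]
\centering\small
\caption{Convergence of the iterates of reflected schemes for monotone Lipschitz maps}\label{tab}
\medskip
\begin{tabular}{l|l|l|l|c}
\hline
Ref. & Applicability & Noise & Steplength & Sharp\\ \hline
\cite{Mal} & projection & none & $\gamma L<\sqrt2-1$ & N\\
\cite{CV} & resolvent & none & $\gamma L<\sqrt2-1$ & N\\
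\cite{CS} & projection, weak sharpness & state-dependent & $\gamma\tilde L\le1/8$ & N\\
\cite{NV} & resolvent & summable variances & $\gamma L<\sqrt2-1$ & N\\
\cite{Sh1} & no constraints, affine $F$ & none & $\gamma L<1/\sqrt3$ & Y\\ \hline\hline
Theorem~\ref{thm:as} & projection & state-dependent & $\gamma L<1/\sqrt3$ & Y\\
Proposition~\ref{prop:res} & resolvent & state-dependent & $\gamma L<1/2$ & Y\\ \hline
\end{tabular}
\end{table}

\subsection{Approach and relation to other techniques}
We estimate the whole trajectory at once, by means of integral quadratic constraints. This framework, and the homotopy argument that we adapt, are due to Megretski and Rantzer \cite{MR}; Lessard, Recht and Packard \cite{LRP} brought it to optimization. The projection is handled by a multiplier of the type introduced by Zames and Falb \cite{ZF}.

The new ingredient is the constraint on $F$. Ryu, Taylor, Bergeling and Giselsson \cite{RTBG} observed that finitely many points can satisfy all pairwise monotonicity and Lipschitz inequalities and yet lie on the graph of no monotone $L$-Lipschitz map. Auxiliary points therefore carry extra information, an idea also pursued by Rubbens, Hendrickx and Taylor \cite{RHT}. We use four auxiliary points per iteration and combine the two kinds of inequality into a single one with a complex weight. The auxiliary points can then be eliminated in the same way as the interior nodes of an electrical network.

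\subsection{Contributions}
\noindent(i) In Section~\ref{sec:main}, we prove that ({\bf v-SPRG}) converges a.s.\ to a solution whenever $\gamma L<1/\sqrt3$. On the same range we obtain a rate of $\Oh(1/K)$ for the expected gap function and an oracle complexity of $\Oh(\epsilon^{-2}\ln^2(1/\epsilon))$.

\medskip\noindent(ii) In Section~\ref{sec:sharp}, we verify that the conditions on $\gamma$ and $\{N_k\}$ cannot be weakened. We also prove convergence for $\gamma L<1/2$ with general resolvents, matching the example of \cite{Sh2}.

\section{Background and Assumptions}
Let $\bar w_k:=N_k^{-1}\sum_{j}F(y_k,\omega_{j,k})-F(y_k)$, and let $\sF_k$ be generated by $x_{-1},x_0$ and the samples drawn before iteration $k$.

\begin{assumption}[{\bf Monotonicity, Lipschitz continuity, solvability}]\label{a1}
The set $X$ is closed and convex, $F$ is monotone and $L$-Lipschitz on $\R^n$, and the solution set $X^*$ of VI$(X,F)$ is nonempty.
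\end{assumption}

\begin{assumption}[{\bf State-dependent noise}]\label{a2}
The initial points $x_{-1},x_0\in X$ are square integrable, $\sum_k1/N_k<\infty$, and for all $k\ge0$, a.s.,
\[
\E[\bar w_k\mid\sF_k]=0,\qquad \E[\|\bar w_k\|^2\mid\sF_k]\le\frac{\nu_1^2\|y_k\|^2+\nu_2^2}{N_k}.
\]
\end{assumption}

With $e_k:=\gamma\bar w_k$, the scheme reads
\begin{equation}\label{scheme}
x_{k+1}=\Pi_X(x_k-\gamma F(y_k)-e_k),\qquad k\ge0,
\end{equation}
and (PRG) is the case $\nu_1=\nu_2=0$. We write $d_k:=x_{k+1}-x_k$. Recall that $\Pi_X$ is nonexpansive and that $\bar x=\Pi_X(v)$ if and only if $\bar x\in X$ and $(v-\bar x)^T(\bar x-u)\ge0$ for all $u\in X$.

Let $\ell^2$ denote the space of square-summable sequences in $\R^n$ indexed by $\mathbb Z$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. The shift is $(zx)_k:=x_{k+1}$. Under the Fourier transform it becomes multiplication by a point $e^{i\theta}$ of the unit circle, which we also call $z$, and we identify functions on the circle with the corresponding operators. Put
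\[
t:=2-z-z^{-1}=|1-z|^2\in[0,4],\qquad t_9:=2-z^9-z^{-9},\qquad\varphi:=t_9/t.
\]
Both $t_9$ and $\varphi$ are polynomials in $t$ and equal $4$ at $t=1$. Moreover $0\le\varphi\le\min\{81,4/t\}$ and $|2-z|^2=1+2t$. For a smooth function $\psi$ of $t$, we denote the divided difference at $1$ by
\[
\psi[t]:=\frac{\psi(t)-\psi(1)}{t-1}.
\]
Finally, let $\iota:=i\sqrt3$, so that $\iota^2=-3$, and let $\Imi(c_1+\iota c_2):=c_2$ for real $c_1,c_2$.

\section{Convergence analysis for (v-SPRG)}\label{sec:main}
Section~\ref{sec:mult} constructs a multiplier $W$ for the map and a multiplier $M$ for the projection. Section~\ref{sec:path} uses them to bound $\sum_k\|d_k\|^2$ along every sample path. Section~\ref{sec:conv} derives the convergence and rate statements.

\subsection{Supporting results}\label{sec:mult}
We fix the exact constants
\begin{gather*}
m:=0.0088,\qquad r:=0.017,\qquad s:=\iota/48,\qquad\rho:=-r+\iota/3,\qquad B:=2+4s+s^2,\\
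c:=\tfrac{B-2}{2},\qquad\kappa:=\tfrac{B}{2+s},\qquad\sigma:=\tfrac{mB(2+s)}{4},\qquad\alpha:=4s-m+\tfrac{4(\rho+4-B^2)}{B(2+s)}.
\end{gather*}
We write $c=c_1+\iota c_2$, and similarly for $\kappa$ and $\sigma$. Then $c=-\frac1{1536}+\frac{\iota}{24}$ and
\[
\kappa\approx1.000325+0.031247\iota,\qquad\sigma\approx0.008783+0.000458\iota,\qquad\alpha\approx0.000218+0.083080\iota.
\]
The sign $\approx$ means that each displayed coefficient is within one unit of its last digit. Rounded values are used only in inequalities that have room for this error; all identities refer to exact values. Define real functions $P,Q$ on $[0,4]$ by
\begin{equation}\label{W}
W=P+\iota Q:=p+\frac{\kappa\rho\,t+m(\rho-ct-\sigma)\,t_9}{t+\rho},
\end{equation}
where the real constant $p$ is chosen so that $P(1)=Q(1)$. Its value is $p\approx0.045280$; see \eqref{pq}. The point $t=1$ is the frequency at which the rotation example oscillates when $\gamma L=1/\sqrt3$, so our estimates must be tight there.

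\begin{lemma}[{\bf Multiplier for the map}]\label{lem:W}
Let $T:\R^n\to\R^n$ be monotone and $\beta$-Lipschitz, with $T(0)=0$ and $\delta:=1-3\beta^2\ge0$. If $y\in\ell^2$ and $g_k=T(y_k)$ for all $k$, then
\[
2\ip g{Py}+\ip y{Qy}-3\ip g{Qg}\ \ge\ \frac{\delta}{48}\|(z-1)y\|^2 .
\]
\end{lemma}

\begin{proof}
For a square-summable sequence $\xi$ in $\mathbb C^n$, let $\sq\xi:=\sum_k\xi_k^T\xi_k$, without complex conjugation. For $u\in\ell^2$, let $\zeta(u):=u+\iota T(u)$, where $T$ acts termwise. For $u,u'\in\ell^2$ and $\lambda_1,\lambda_2\ge0$,
\begin{align}
\Imi\big((\lambda_1+\iota\lambda_2)\sq{\zeta(u)-\zeta(u')}\big)
&=2\lambda_1\ip{T(u)-T(u')}{u-u'}+\lambda_2\big(\|u-u'\|^2-3\|T(u)-T(u')\|^2\big)\notag\\
&\ge\lambda_2\delta\|u-u'\|^2.\label{edge}
\end{align}
Put $\zeta:=\zeta(y)$. For four complex sequences $\xi=(\xi^0,\xi^1,\xi^2,\xi^3)$, consider the quadratic form
\begin{align*}
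\sE(\zeta;\xi):={}&p\sq\zeta+4\big(\sq{\xi^0-\xi^1}+\sq{\xi^1-\xi^2}+\sq{\xi^2-\xi^3}+\sq{\xi^3-z\xi^0}\big)+m\sq{\xi^0-z^9\zeta}\\
&+\alpha\sq{\xi^0-\zeta}+4s\big(\sq{\xi^1-\zeta}+\sq{\xi^3-z\zeta}\big)+2s\big(\sq{\xi^2-\zeta}+\sq{\xi^2-z\zeta}\big).
\end{align*}
All of its weights lie in the closed first quadrant.

We compute its stationary value in $\xi$ by completing squares. Eliminating $\xi^1$ and $\xi^3$ leaves $p\sq\zeta$ plus $4/(2+s)$ times
\[
\sq{\xi^0-\xi^2}+\sq{\xi^2-z\xi^0}+(A-2-\mu)\sq{\xi^0-\zeta}+\mu\sq{\xi^0-z^9\zeta}+c\big(\sq{\xi^2-\zeta}+\sq{\xi^2-z\zeta}\big),
\]
where $\mu:=m(2+s)/4=\sigma/B$ and $A:=2+2s+(\alpha+m)(2+s)/4=(\rho+4)/B$. The stationary choice of $\xi^2$ is $(1+z)(\xi^0+c\zeta)/B$. It turns the last display into $1/B$ times
\[
\ip{\xi^0}{(t+\rho)\xi^0}-2\ip{\xi^0}{(\rho-ct+\sigma(z^9-1))\zeta}+\ip\zeta{(\rho+c^2t)\zeta},
\]
where $\ip\cdot\cdot$ is extended bilinearly. Since $t+\rho$ does not vanish, we may eliminate $\xi^0$ too. We have $(z^9-1)(z^{-9}-1)=t_9$, $(z^9-1)+(z^{-9}-1)=-t_9$, and
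\[
(\rho+c^2t)(t+\rho)-(\rho-ct)^2=\rho t(1+c)^2=\rho tB^2/4 .
\]
Hence there is a square-summable stationary point $\bar\xi$, and the stationary value is $\ip\zeta{W\zeta}$. Consequently, for all $\xi$,
\begin{equation}\label{schur}
\sE(\zeta;\xi)=\ip\zeta{W\zeta}+\sE(0;\xi-\bar\xi).
\end{equation}

Now take the auxiliary points $u^j:=\re\bar\xi^j\in\ell^2$ and let $\xi^j:=\zeta(u^j)$. Then $\xi-\bar\xi=\iota\xi'$ with $\xi'$ real, so $\Imi\sE(0;\xi-\bar\xi)=-3\Imi\sE(0;\xi')\le0$. Apply \eqref{edge} to every term of $\sE(\zeta;\xi)$, retaining the lower bound only for the two terms of weight $2s=\iota/24$. By \eqref{schur},
\[
\Imi\ip\zeta{W\zeta}\ge\Imi\sE(\zeta;\xi)\ge\frac\delta{24}\big(\|u^2-y\|^2+\|u^2-zy\|^2\big)\ge\frac{\delta}{48}\|(z-1)y\|^2.
\]
Since $P$ and $Q$ are real symmetric operators, the left side equals $2\ip g{Py}+\ip y{Qy}-3\ip g{Qg}$.
\end{proof}

The next lemma concerns explicit functions of one variable and involves neither $F$ nor $X$.

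\begin{lemma}[{\bf Multiplier for the projection}]\label{lem:M}
Let $J:=Q-tP$ and $M_*:=P(2z^{-1}-z^{-2})+3Q(1-z^{-1})$. There is a real Laurent polynomial $M(z)=\sum_jM_jz^j$, with $M(1)=p$ and $M_j\le0$ for $j\ne0$, such that on the unit circle
\begin{equation}\label{cert}
Q\ge0,\qquad(t-1)J\ge0,\qquad|M-M_*|^2\le3Q\,(t-1)J .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Formulas for $W$.} Let $R:=P+3tQ$, so that $(1-\iota t)W=R+\iota J$. With $\Delta:=(t-r)^2+\frac13$ and $\Lambda:=t^2-rt+\frac13$, we have $(1-\iota t)/(t+\rho)=-(r+\iota\Lambda)/\Delta$. Thus \eqref{W} gives
\begin{equation}\label{JR}
J/t=-p+\kappa_2+a+mh\varphi,\qquad R=p+\kappa_1t+tb+m(1-t/8+\eta)t_9,
\end{equation}
where
\begin{align*}
a&:=\frac{rt(\kappa_1(t-r)+\kappa_2)}{\Delta}\approx\frac{0.000242t+0.017006t^2}{\Delta},\\
b&:=\frac{rt(\kappa_1-3\kappa_2(t-r))}{\Delta}\approx\frac{0.017033t-0.001594t^2}{\Delta},\\
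h&:=\frac{rt(t-r)+(c_1t+\sigma_1)\Lambda+r(c_2t+\sigma_2)}{\Delta}\\
&\phantom{:}\approx0.008799+\frac{0.000352t+0.016995t^2-0.000651t^3}{\Delta},\\
\eta&:=\frac{rt+r(c_1t+\sigma_1)-rt(t-r)/8-3\sigma_2\Lambda}{\Delta}\approx\frac{-0.000309+0.017048t-0.003500t^2}{\Delta}.
\end{align*}
The condition $J(1)=0$ determines $p$, and we introduce a second constant $q$:
\begin{equation}\label{pq}
p=\kappa_2+a(1)+4mh(1)\approx0.045280,\qquad q:=\kappa_1+b(1)+4m\eta(1)\approx1.012564 .
\end{equation}
Define $S:=3(a+mh\varphi)[t]$, $v:=(b+m\eta\varphi)[t]$ and $R_0:=p+qt+m(1-t/8)t_9$. Then
\begin{equation}\label{Sv}
3J=t(t-1)S,\qquad R=R_0+t(t-1)v .
\end{equation}
The functions $a$, $b$, $h$ and $1-t/8+\eta$ are nonnegative on $[0,4]$, so \eqref{JR} yields
\begin{equation}\label{Q}
(1+3t^2)Q=t(R+J/t)\ge t(t+0.031).
\end{equation}

\emph{Step 2: Construction of $M$.} Let $H:=3-3z+z^2$, which satisfies $|H|^2=1+3t^2$ on the circle. We construct Laurent polynomials $M$ and $f$ with
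\begin{equation}\label{Mf}
HM=(2-z)R_0+t(t-1)(1-z)f .
\end{equation}
Put
\begin{align*}
R^\circ:={}&\big(57-\tfrac1{243}\big)+\big(919+\tfrac1{81}\big)t-(z^8+6z^9+z^{10})-(z^{-8}+6z^{-9}+z^{-10}),\\
f^\circ:={}&-z^{-3}-4z^{-2}-9z^{-1}-15-7z-6z^2-13z^3-22z^4+5z^5+14z^6+8z^7+z^8,\\
M^\circ:={}&\big(950+\tfrac1{81}\big)-80z-95z^2-58z^3-55z^4-4z^5-\big(608+\tfrac2{243}\big)z^{-1}-\tfrac2{243}z^{-2}\\
&-\tfrac2{81}z^{-3}-\tfrac4{81}z^{-4}-\tfrac2{27}z^{-5}-\tfrac2{27}z^{-6}-z^{-7}-\tfrac{25}9z^{-8}-\tfrac{13}3z^{-9}-\tfrac23z^{-10}.
\end{align*}
Expanding with $t(t-1)=z^{-2}-3z^{-1}+4-3z+z^2$ shows that the linear relation \eqref{Mf} holds when $(M,R_0,f)$ is replaced by any of the triples
\[
(M^\circ,\,R^\circ,\,f^\circ),\qquad\Big(\tfrac{4+2z+z^2-z^3+z^4-z^5}{6},\ 1,\ \tfrac{z^4}{6}\Big),\qquad\Big(\tfrac{t(1+z)}2,\ t,\ \tfrac z2\Big).
\]
We have $R_0=\frac m8(R^\circ+\tau_0+\tau_1t)$, where by \eqref{pq}
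\[
\tau_0:=\tfrac{8p}m-41+\tfrac1{243}\in(0.16,0.18),\qquad\tau_1:=\tfrac{8q}m-921-\tfrac1{81}\in(-0.51,-0.49).
\]
Define $M$ and $f$ by combining the three triples with the weights $\frac m8$, $\frac m8\tau_0$ and $\frac m8\tau_1$. Then \eqref{Mf} holds, and setting $z=1$ gives $M(1)=p$. The last two triples change only the coefficients of $z^{-1},\dots,z^5$ in $M^\circ$, each by less than $1$. Hence $M_j\le0$ for $j\neq0$.

The Fourier coefficients of $|f^\circ|^2$ at the indices $0,\pm1,\dots,\pm11$ are
\[
1347,\ 766,\ 126,\ 63,\ 233,\ 22,\ -216,\ -251,\ -148,\ -55,\ -12,\ -1,
\]
and those of $t|f^\circ|^2$ at $0,\pm1,\dots,\pm12$ are
\[
1162,\ 59,\ -577,\ -233,\ 381,\ 27,\ -203,\ -138,\ 10,\ 50,\ 32,\ 10,\ 1.
\]
Summing absolute values gives $|f^\circ|^2\le5133<71.7^2$ and $t|f^\circ|^2\le4604<67.9^2$. Since $m/8=0.0011$ and $|\tau_0|/6+|\tau_1|/2<0.3$, we obtain
\begin{equation}\label{fb}
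|(1-z)f|\le\min\{0.08\sqrt t,\ 0.076\}.
\end{equation}

\emph{Step 3: Reduction to a scalar inequality.} Comparing the coefficients of $P$ and $Q$ shows that $HM_*=(2-z)R+3(1-z^{-1})J$. By \eqref{Sv} and \eqref{Mf},
\[
H(M-M_*)=t(t-1)\big((1-z)f-(2-z)v-(1-z^{-1})S\big).
\]
In view of \eqref{Sv} and \eqref{Q}, the inequalities \eqref{cert} follow once we show that, on $[0,4]$,
\begin{equation}\label{goal}
S\ge0\qquad\text{and}\qquad|(1-z)f|+|v|\sqrt{1+2t}\ \le\ \sqrt{S(t+0.031)}-S\sqrt t .
\end{equation}

\emph{Step 4: Bounds on $\varphi[t]$.} We have $\varphi[t]=(4-\varphi)/(1-t)=(t_9[t]-4)/t$. For $t<1$, the first form gives $-4/t\le\varphi[t]\le4/(1-t)$, and also $\varphi[t]\ge-77/(1-t)\ge-81$ if $t\le4/81$. For $t>1$ it gives $\varphi[t]\ge-4/(t-1)$.

To use the second form, write $t=2-2\cos\theta$ with $\theta\in[0,\pi]$. Since $\sin^2x\le0.725|x|$,
\[
0\le4-t_9=4\sin^2\big(\tfrac92(\theta-\tfrac\pi3)\big)\le13.05\,|\theta-\tfrac\pi3| .
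\]
The derivative $dt/d\theta$ is at least $1.32$ for $t\in[\frac12,1]$ and at least $\sqrt3$ for $t\in[1,3]$. Also $|t_9[t]|\le2$ for $t\ge3$. Hence $0\le t_9[t]\le9.9$ on $[\frac12,1]$ and $-7.6\le t_9[t]\le0$ on $[1,4]$. In summary,
\begin{equation}\label{phi}
\begin{aligned}
-\min\{81,4/t\}&\le\varphi[t]\le8&&\text{on }[0,\tfrac12],\\
-4/t&\le\varphi[t]\le12&&\text{on }[\tfrac12,1],\\
-\min\{11.6/t,\ 4/(t-1)\}&\le\varphi[t]\le0&&\text{on }[1,4].
\end{aligned}
\end{equation}

\emph{Step 5: Bounds on $S$.} From Step 1,
\[
3a[t]\approx\frac{0.013283+0.011203t}{\Delta},\qquad h[t]\approx\frac{0.004286+0.003497t-0.000651t^2}{\Delta}.
\]
On $[0,4]$ we have $3a[t]\le0.06$, $0<h[t]\le0.06$ and $0<h\le0.0088+0.016t$, and $3mh(1)\le0.000572$. The product rule for divided differences gives
\begin{equation}\label{Stwo}
S=3a[t]+3m\big(h\,\varphi[t]+4h[t]\big)=3a[t]+3m\big(h(1)\varphi[t]+\varphi\,h[t]\big).
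\end{equation}
The first form and \eqref{phi} show that $S\le1/4$. We claim that
\begin{equation}\label{Sb}
S\ge0.019\ \text{ on }[0,\tfrac12],\qquad S\ge0.014\ \text{ on }[\tfrac12,1],\qquad S\ge0.011/t\ \text{ on }[1,4].
\end{equation}
Indeed, $3a[t]\ge\ell(t):=(0.01328+0.0112t)/(t^2-0.034t+0.334)$. The function $\ell$ is quasiconcave on $[0,4]$, and its values at $0,\frac14,\frac12,1$ exceed $0.0397$, $0.0414$, $0.0332$, $0.0188$, respectively. On $[0,\frac14]$, the first form in \eqref{Stwo} gives
\[
S\ge0.0397-3m(0.0088\cdot81+0.016\cdot4)>0.019 .
\]
The second form gives $S\ge0.0332-0.0092$ on $[\frac14,\frac12]$ and $S\ge0.0188-0.0046$ on $[\frac12,1]$. On $[1,4]$ it gives
\[
tS-0.011\ge\frac{0.0002t^2+0.013654t-0.003674}{t^2-0.034t+0.334}-\min\Big\{0.00664,\ \frac{0.002288\,t}{t-1}\Big\}.
\]
After clearing denominators and rounding coefficients downward, it suffices to check that
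\begin{align*}
-0.00644t^2+0.01387t-0.0059&\ge0\quad\text{on }[1,1.55],\\
-0.00209t^3+0.01353t^2-0.0181t+0.00367&\ge0\quad\text{on }[1.55,4].
\end{align*}
The quadratic is concave and positive at both endpoints. The cubic has the signs $+,-,+,+,-$ at $0,1,1.55,4,+\infty$, so its three roots lie outside $[1.55,4]$. This proves \eqref{Sb}.

\emph{Step 6: Bounds on $v$.} We have $v=v_0+m\eta\,\varphi[t]$, where
\[
v_0:=(b+4m\eta)[t]\approx\frac{0.004094-0.013955t}{\Delta}.
\]
On $[0,\frac12]$, the bound $\Delta\ge\frac13$ gives $|v_0|\sqrt{1+2t}\le0.0123$ and $|\eta|\le\max\{0.001,0.052t\}$. Thus $|\eta\,\varphi[t]|\le0.208$ by \eqref{phi}. On $[\frac12,4]$, we have $|v_0|\le0.014(t-0.29)/\Delta$, $0\le\eta\le0.0171t/\Delta$ and $|\varphi[t]|\le12$. There we also have $(t-0.29)\sqrt{1+2t}\le\Delta$ and $t\sqrt{1+2t}\le1.4\Delta$; using $\sqrt{1+2t}\le(t+1.78)/1.6$, each of these reduces to a quadratic with negative discriminant. Therefore
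\begin{equation}\label{vb}
|v|\sqrt{1+2t}\le
\begin{cases}
0.0123+0.208\sqrt2\,m\le0.015&\text{on }[0,\frac12],\\
0.014+12\cdot1.4\cdot0.0171\,m\le0.017&\text{on }[\frac12,4].
\end{cases}
\end{equation}

\emph{Step 7: Conclusion.} The right side of \eqref{goal} increases with $S\in[0,\frac14]$, so we may replace $S$ by its lower bound \eqref{Sb}. By \eqref{fb} and \eqref{vb}, it remains to note that
\begin{align*}
0.099\sqrt t+0.015&\le\sqrt{0.019(t+0.031)}&&\text{on }[0,\tfrac12],\\
0.094\sqrt t+0.017&\le\sqrt{0.014\,t}&&\text{on }[\tfrac12,1],\\
0.076+0.017+0.011&\le\sqrt{0.011}&&\text{on }[1,4].
\end{align*}
The first line follows from the Cauchy--Schwarz inequality, since $0.099^2+0.015^2/0.031<0.018$. The second need only be checked at $t=\frac12$.
\end{proof}

\subsection{A pathwise bound on the increments}\label{sec:path}
The following estimate is deterministic. Its last term retains its sign, and will have mean zero under Assumption~\ref{a2}.

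\begin{proposition}\label{prop:path}
Let Assumption~\ref{a1} hold and let $0<\gamma L<1/\sqrt3$. There are constants $C_1,C_2>0$, depending only on $\gamma L$, with the following property. For any $x^*\in X^*$, $x_{-1},x_0\in X$, vectors $e_0,e_1,\dots$ and $K\ge1$, the iterates \eqref{scheme} satisfy
\[
\sum_{k=0}^{K-1}\|d_k\|^2\le C_1\Big(D_0^2+\sum_{k=0}^{K-1}\|e_k\|^2\Big)-C_2\sum_{k=0}^{K-1}e_k^T(x_k-x^*),
\]
where $D_0^2:=\|x_{-1}-x^*\|^2+\|x_0-x^*\|^2+\gamma^2\|F(x^*)\|^2$.
\end{proposition}

\begin{proof}
Translate so that $x^*=0$. Let $T:=\gamma(F-F(0))$ and $\delta:=1-3\gamma^2L^2>0$. By an \emph{input} we mean an $e\in\ell^2$ with $e_k=0$ for $k<-2$. Given an input and $\varepsilon\ge0$, define the \emph{$\varepsilon$-trajectory} by $x_k=0$ for $k\le-2$ and
\begin{equation}\label{damped}
x_{k+1}=\Pi_X\Big(\frac{x_k-g_k-e_k-\gamma F(0)}{1+\varepsilon}\Big),\qquad g_k:=T(y_k),\quad y_k:=2x_k-x_{k-1}.
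\end{equation}
Since $0\in X^*$, we have $\Pi_X(-\gamma F(0)/(1+\varepsilon))=0$, so \eqref{damped} holds for all $k\in\mathbb Z$. It is equivalent to requiring, for all $k$, that $x_k\in X$ and
\begin{equation}\label{normal}
(n_k-\gamma F(0))^T(x_k-u)\ge0\quad\forall u\in X,\qquad\text{where }\ n_{k+1}:=x_k-g_k-e_k-(1+\varepsilon)x_{k+1}.
\end{equation}

\emph{Step 1: Square-summable trajectories.} Suppose that $x\in\ell^2$. Then $y,g,n\in\ell^2$. Let $\psi_k:=\gamma F(0)^Tx_k$. By \eqref{normal} with $u=0$, we have $0\le\psi_k\le n_k^Tx_k$, so $\{\psi_k\}$ is summable. Taking $u=x_{k+j}$ and summing over $k$ gives $\ip n{(1-z^j)x}\ge\sum_k(\psi_k-\psi_{k+j})=0$. By Lemma~\ref{lem:M}, $M=p+\sum_{j\ne0}|M_j|(1-z^j)$, and hence
\begin{equation}\label{zf}
\ip{n+\varepsilon x}{Mx}\ge p\varepsilon\|x\|^2 .
\end{equation}
Let $\tilde n:=n+\varepsilon x+z^{-1}e$, so that $g=(1-z)x-z\tilde n$ and $y=(2-z^{-1})x$. Substituting these expressions and using $2\re\big((1-z^{-1})(2-z^{-1})\big)=t(t-1)$, we obtain
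\begin{multline*}
2\ip{\tilde n}{Mx}+2\ip g{Py}+\ip y{Qy}-3\ip g{Qg}\\
=-\ip x{(t-1)Jx}+2\ip{\tilde n}{(M-M_*)x}-3\ip{\tilde n}{Q\tilde n}.
\end{multline*}
The right side is nonpositive by \eqref{cert} and Parseval's identity. Also $\|(z-1)y\|\ge\|(z-1)x\|$, because $|2-z^{-1}|\ge1$. Lemma~\ref{lem:W} and \eqref{zf} therefore give
\begin{equation}\label{apriori}
2p\varepsilon\|x\|^2+\frac\delta{48}\|(z-1)x\|^2\le-2\ip e{zMx}.
\end{equation}
In particular, if $\varepsilon>0$ then $\|x\|\le(C_0/\varepsilon)\|e\|$, where $C_0:=\max_{|z|=1}|M|/p\ge1$.

\emph{Step 2: Damped trajectories are square summable.} Call $\varepsilon>0$ \emph{stable} if the $\varepsilon$-trajectory of every input lies in $\ell^2$. Write $\|x\|_{(K)}^2:=\sum_{k\le K}\|x_k\|^2$, which is a finite sum. Nonexpansiveness of $\Pi_X$ gives $(1+\varepsilon)\|x\|_{(K)}\le(1+3\gamma L)\|x\|_{(K)}+\|e\|$. Hence $\varepsilon=2$ is stable.

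Suppose that $\varepsilon$ is stable. Let $\lambda:=\varepsilon/(2C_0)$, and let $x$ be the $(\varepsilon-\lambda)$-trajectory of an input $e$. By \eqref{normal}, $x$ agrees up to time $K$ with the $\varepsilon$-trajectory of the input that equals $e_k-\lambda x_{k+1}$ for $k<K$ and vanishes afterwards. By Step 1,
\[
\|x\|_{(K)}\le\frac{C_0}\varepsilon\big(\|e\|+\lambda\|x\|_{(K)}\big)=\frac{C_0}{\varepsilon}\|e\|+\frac12\|x\|_{(K)} .
\]
Since $K$ is arbitrary, $\varepsilon-\lambda$ is stable. Thus all terms of the sequence $\varepsilon_j:=2(1-\frac1{2C_0})^j$ are stable, and $\varepsilon_j\to0$.

\emph{Step 3: Removing the damping.} Write $zM=p+(z-1)\tilde M$, where $\tilde M$ is a Laurent polynomial. For a stable $\varepsilon$, \eqref{apriori} and Young's inequality give
\begin{equation}\label{incr}
\|(z-1)x\|^2\le\Big(\frac{96\max_{|z|=1}|\tilde M|}{\delta}\Big)^2\|e\|^2-\frac{192p}{\delta}\ip ex .
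\end{equation}
Now take the given $e_0,\dots,e_{K-1}$, set $e_k:=0$ for $k\ge K$, and define from the given initial points
\[
e_{-2}:=-x_{-1}-\gamma F(0),\qquad e_{-1}:=x_{-1}-x_0-\gamma F(2x_{-1}).
\]
The $0$-trajectory of this input coincides with the iterates \eqref{scheme} at the times $-1,\dots,K$. Apply \eqref{incr} to its $\varepsilon_j$-trajectory, and keep only the terms with $0\le k<K$ on the left. Both sides then involve finitely many iterates, each continuous in $\varepsilon$, so we may let $j\to\infty$. The terms that contain $e_{-2}$ or $e_{-1}$ are bounded by a constant multiple of $D_0^2$.
\end{proof}

\subsection{Almost sure convergence and rate statements}\label{sec:conv}
Once the increments are controlled, a crude recursion suffices. We use a merit function similar to those in \cite{CV,NV}. For $u\in X$, let
\begin{align*}
V_k(u)&:=\|x_k-u\|^2+2\gamma(F(x_k)-F(u))^Td_{k-1},\\
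\chi_k(u)&:=2\|d_k\|^2+2\|d_{k-1}\|^2+\|e_k\|^2-2e_k^T(x_k-u).
\end{align*}

\begin{lemma}\label{lem:V}
Let Assumption~\ref{a1} hold and let $0<\gamma L<1/\sqrt3$. For all $u\in X$ and $k\ge0$,
\begin{gather}
\big|V_k(u)-\|x_k-u\|^2\big|\le\tfrac13\|x_k-u\|^2+\|d_{k-1}\|^2,\label{V1}\\
V_{k+1}(u)+2\gamma F(u)^T(x_{k+1}-u)\le V_k(u)+\chi_k(u).\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{V1} follows from Lipschitz continuity and Young's inequality. The projection inequality gives
\[
\|x_{k+1}-u\|^2\le\|x_k-u\|^2-\|d_k\|^2-2(\gamma F(y_k)+e_k)^T(x_{k+1}-u).
\]
Note that $x_{k+1}-y_k=d_k-d_{k-1}$ and $y_k-x_k=d_{k-1}$. By monotonicity and then Lipschitz continuity,
\begin{align*}
(F(y_k)-F(u))^T(x_{k+1}-u)&\ge(F(y_k)-F(u))^T(d_k-d_{k-1})\\
&\ge(F(x_{k+1})-F(u))^Td_k-(F(x_k)-F(u))^Td_{k-1}\\
&\qquad-L\|d_k-d_{k-1}\|\|d_k\|-L\|d_{k-1}\|^2 .
\end{align*}
The last line is at least $-\frac32L(\|d_k\|^2+\|d_{k-1}\|^2)$. Since $3\gamma L\le2$ and $-\|d_k\|^2-2e_k^Td_k\le\|e_k\|^2$, we obtain \eqref{V2}.
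\end{proof}

\begin{theorem}[{\bf a.s.\ convergence of (v-SPRG)}]\label{thm:as}
Let Assumptions~\ref{a1} and~\ref{a2} hold and let $0<\gamma<1/(\sqrt3L)$. Then $\{x_k\}$ converges a.s.\ to a random point of $X^*$, and
\begin{equation}\label{mom}
\sup_k\E[\|x_k\|^2]<\infty,\qquad\sum_k\E\big[\|d_k\|^2+\|e_k\|^2\big]<\infty .
\end{equation}
In particular, {\rm(PRG)} converges to a solution for every $\gamma\in(0,1/(\sqrt3L))$.
\end{theorem}

\begin{proof}
Fix $x^*\in X^*$. By induction, all $x_k$ and $e_k$ are square integrable, so $\E[e_k^T(x_k-x^*)]=0$. Let $\Gamma_K:=1+\sum_{k=0}^{K-1}\E[\|e_k\|^2]$, and let $C$ denote constants that do not depend on $K$. Taking expectations in Proposition~\ref{prop:path} gives $\sum_{k=-1}^{K-1}\E[\|d_k\|^2]\le C\Gamma_K$. Next, sum \eqref{V2} with $u=x^*$, and use $F(x^*)^T(x_{k+1}-x^*)\ge0$ and \eqref{V1}. This gives $\E[\|x_K-x^*\|^2]\le C\Gamma_K$. Hence $\E[\|y_K\|^2]\le C\Gamma_K$, and Assumption~\ref{a2} yields
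\[
\Gamma_{K+1}\le(1+C/N_K)\,\Gamma_K .
\]
Since $\sum_k1/N_k<\infty$, the sequence $\{\Gamma_K\}$ is bounded, and \eqref{mom} follows.

By \eqref{mom}, the martingale $\sum_{k<K}e_k$ is bounded in $L^2$ and therefore converges a.s. Further, by \eqref{V1} and \eqref{V2},
\[
Z_K:=2\sum_{k=0}^{K-1}e_k^T(x_k-x^*)\le Y:=\tfrac43\|x_0-x^*\|^2+4\sum_{k\ge-1}\|d_k\|^2+\sum_{k\ge0}\|e_k\|^2,
\]
and $\E[Y]<\infty$. The martingale $\{Z_K\}$ has mean zero, so $\E[|Z_K|]\le2\E[Y]$, and it also converges a.s.

Thus there is an event of probability one on which $d_k\to0$, $e_k\to0$, and the series $\sum_k\chi_k(u)$ converges for all $u\in X$ simultaneously. Fix a sample path in this event. For each $u\in X^*$, the sequence $V_K(u)-\sum_{k<K}\chi_k(u)$ is nonincreasing by \eqref{V2} and bounded below by \eqref{V1}. Hence $\{V_k(u)\}$ converges, and $\{x_k\}$ is bounded by \eqref{V1}.

Let $\hat x$ be a limit point of $\{x_k\}$. Passing to the limit in \eqref{scheme} gives $\hat x=\Pi_X(\hat x-\gamma F(\hat x))$, so $\hat x\in X^*$. The convergent sequence $\{V_k(\hat x)\}$ has a subsequence that tends to zero, and so its limit is zero. By \eqref{V1}, $x_k\to\hat x$.
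\end{proof}

Since $X$ may be unbounded, we measure progress by the following standard quantities.

\begin{definition}[{\bf Gap and residual functions}]
For a nonempty bounded set $U\subseteq X$, let $G_U(x):=\sup_{u\in U}F(u)^T(x-u)$. Let $\operatorname{res}(x):=\|x-\Pi_X(x-\gamma F(x))\|$.
\end{definition}

When $X$ is compact, $G_X$ is the gap function used in \cite{CS}.

\begin{theorem}[{\bf Rate and oracle complexity}]\label{thm:rate}
Let the hypotheses of Theorem~\ref{thm:as} hold, let $U\subseteq X$ be nonempty and bounded, and let $\bar x_K:=\frac1K\sum_{k=1}^Kx_k$.

\noindent{\rm(a)} We have $\E[G_U(\bar x_K)]\le\Oh(1/K)$.

\noindent{\rm(b)} If $N_k=\lceil(k+2)\ln^2(k+2)\rceil$, then $\Oh(\epsilon^{-2}\ln^2(1/\epsilon))$ samples suffice for $\E[G_U(\bar x_K)]\le\epsilon$.

\noindent{\rm(c)} We have $\sum_k\E[\operatorname{res}(x_k)^2]<\infty$, and hence $\min_{k\le K}\E[\operatorname{res}(x_k)^2]=o(1/K)$.
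\end{theorem}

\begin{proof}
(a) Let $x^*$, $Y$ and $Z_K$ be as in the previous proof, and let $D_U:=\sup_{u\in U}\|u-x^*\|$. Sum \eqref{V2} over $0\le k<K$, apply \eqref{V1} to $V_0(u)$ and $V_K(u)$, and take the supremum over $u\in U$. This gives
\[
2\gamma K\,G_U(\bar x_K)\le\tfrac43\big(\|x_0-x^*\|+D_U\big)^2+Y-Z_K+2D_U\Big\|\sum_{k=0}^{K-1}e_k\Big\| .
\]
By \eqref{mom}, the expectation of the right side is bounded uniformly in $K$.

(b) By (a), $K=\Oh(1/\epsilon)$ iterations suffice, and $\sum_{k<K}N_k=\Oh(K^2\ln^2K)$.

(c) Nonexpansiveness gives $\operatorname{res}(x_k)\le\|d_k\|+\gamma L\|d_{k-1}\|+\|e_k\|$. Now use \eqref{mom}.
\end{proof}

\begin{remark}
(a) In contrast with \cite{CS}, the admissible steplengths do not depend on $\nu_1$ or $N_0$, the set $X^*$ may be unbounded, and $\{N_k\}$ need not be monotone.

\noindent(b) The auxiliary points of Lemma~\ref{lem:W} depend on future iterates. This causes no measurability problem, because they are eliminated before any expectation is taken.
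\end{remark}

\section{Sharpness and general resolvents}\label{sec:sharp}
\subsection{Sharpness of Theorem~\ref{thm:as}}
The rotation example below is known (see \cite{Sh1}). We include the calculation to show that it covers the endpoint.

\begin{proposition}\label{prop:sharp}
{\rm(a)} If $\gamma L\ge1/\sqrt3$, there is a problem satisfying Assumption~\ref{a1} on which {\rm(PRG)} does not converge.

\noindent{\rm(b)} If $\sum_k1/N_k=\infty$, there is a problem satisfying all other hypotheses of Theorem~\ref{thm:as} on which {\rm({\bf v-SPRG})} a.s.\ fails to converge.
\end{proposition}

\begin{proof}
(a) Let $X=\R^2\cong\mathbb C$, $F(x)=iLx$, $x_{-1}=x_0=1$ and $\beta:=\gamma L$. The recursion $x_{k+1}=(1-2i\beta)x_k+i\beta x_{k-1}$ has the characteristic roots
\[
\lambda_\pm=\tfrac12-i\Big(\beta\pm\sqrt{\beta^2-\tfrac14}\Big).
\]
For $\beta\ge1/\sqrt3$ we have $|\lambda_+|\ge1$. Since $x_{k}-\lambda_-x_{k-1}=\lambda_+^k(1-\lambda_-)$ and $\lambda_\pm\ne1$, the iterates do not converge.

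(b) Let $X=\R$, $x_{-1}=x_0=0$ and $F(x,\omega)=\omega$, with independent standard normal samples. Then $x_K$ is a sum of independent centered normal variables with total variance $\gamma^2\sum_{k<K}1/N_k\to\infty$. Such a series diverges a.s.
\end{proof}

\subsection{Replacing the projection by a resolvent}
Inequality \eqref{zf} uses the cyclic monotonicity of the normal cone of $X$. For a general maximal monotone operator $\mathcal A$ this property is unavailable, and the threshold is lower. If $\mathcal A(x)=F(x)=iLx$ on $\mathbb C$, the deterministic version of the scheme below fails for every $\gamma L\ge1/2$ \cite{Sh2}. We show that this example is the worst one.

\begin{proposition}\label{prop:res}
Let $\mathcal A$ be maximal monotone on $\R^n$, let $F$ be monotone and $L$-Lipschitz, and suppose that $\mathcal A+F$ has a zero. Let $x_{-1},x_0\in\operatorname{dom}\mathcal A$ be deterministic, and let $\{\bar w_k\}$ and $\{N_k\}$ be as in Assumption~\ref{a2}. If $0<\gamma<1/(2L)$, then the iterates
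\[
x_{k+1}:=(I+\gamma\mathcal A)^{-1}\big(x_k-\gamma(F(y_k)+\bar w_k)\big)
\]
converge a.s.\ to a zero of $\mathcal A+F$.
\end{proposition}

\begin{proof}
Translate a zero to the origin. In the proof of Proposition~\ref{prop:path}, replace the condition in \eqref{normal} by $n_k\in\gamma(\mathcal A(x_k)+F(0))$. The resulting map from $x_k-g_k-e_k$ to $x_{k+1}$ fixes the origin, is $(1+\varepsilon)^{-1}$-Lipschitz, and is continuous in $\varepsilon$.

For a trajectory in $\ell^2$, monotonicity gives $\ip nx\ge0$, $\ip n{tx}=\ip{(z-1)n}{(z-1)x}\ge0$ and $\ip gy\ge0$. Lipschitz continuity gives $\ip g{tg}\le\gamma^2L^2\ip y{ty}$. Substituting $\tilde n=z^{-1}((1-z)x-g)$ and $y=(2-z^{-1})x$ verifies the identity
\[
2\ip{\tilde n}{(1+2t)x}+2\ip gy+\tfrac12\ip y{ty}-2\ip g{tg}=-2\big\|(z-1)\big(g+\tfrac12zy\big)\big\|^2 .
\]
Consequently,
\[
2\varepsilon\|x\|^2+\big(\tfrac12-2\gamma^2L^2\big)\|(z-1)x\|^2\le-2\ip e{z(1+2t)x}.
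\]
This is \eqref{apriori} with $M$, $p$ and $\delta/48$ replaced by $1+2t$, $1$ and $\frac12-2\gamma^2L^2>0$. Steps 2 and 3 then apply, once we subtract fixed elements of $\gamma\mathcal A(x_{-1})$ and $\gamma\mathcal A(x_0)$ from $e_{-2}$ and $e_{-1}$, respectively. This changes only the constant $D_0$.

If $u$ is a zero of $\mathcal A+F$, monotonicity of $\mathcal A$ gives
\[
\big(x_k-x_{k+1}-\gamma F(y_k)-e_k+\gamma F(u)\big)^T(x_{k+1}-u)\ge0 .
\]
The proof of Lemma~\ref{lem:V} then yields $V_{k+1}(u)\le V_k(u)+\chi_k(u)$. The proof of Theorem~\ref{thm:as} now applies, with the resolvent in place of $\Pi_X$.
\end{proof}

\section{Concluding remarks}
The projected reflected gradient scheme converges on all solvable monotone $L$-Lipschitz variational inequality problems exactly when $0<\gamma<1/(\sqrt3L)$. Constraints, nonlinearity and state-dependent noise with $\sum_k1/N_k<\infty$ therefore impose no restriction on the steplength beyond that of a planar rotation. For general resolvents the exact threshold is $1/(2L)$. Our rates concern the averaged iterate and the best iterate. We have not determined whether the last-iterate rate of \cite{CZ} holds on the whole range, and we have not treated the subgradient extragradient or random projection schemes of \cite{CS}.

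\end{document}
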